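\documentclass{article}
\usepackage[margin=32mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\e}{\mathrm{e}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Fhi}{F_{\mathrm{hi}}}
\newcommand{\Fmid}{F_{\mathrm{mid}}}
\newcommand{\Flo}{F_{\mathrm{lo}}}

\title{Thue--Morse along the cubes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathsf t(n)$ be the parity of the number of ones in the binary expansion of $n$. Spiegelhofer proved in 2023 that $\mathsf t(n^3)=0$ for $N/2+O(N^{1-c})$ of the integers $0\le n<N$, with some $c>0$. We give a short, self-contained proof of this theorem. Two shifts remove all digits of $n^3$ that depend nonlinearly on the leading part of $n$. In the remaining linear problem we sum over all possible carries, which factors the sequence exactly, and then isolate a single factor. The tools are the Cauchy--Schwarz inequality, Dirichlet's approximation theorem, the Fej\'er kernel, and the classical bound for quadratic exponential sums.
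\end{abstract}

\tableofcontents

\section{Introduction}

The \textsc{Thue--Morse} sequence
\[
\mathsf t=\mathtt{0110100110010110}\cdots
\]
is generated from the letter $\mathtt 0$ by iterating the rule $\mathtt 0\mapsto\mathtt{01}$, $\mathtt 1\mapsto\mathtt{10}$. If $\mathsf s_q(n)$ denotes the sum of the base-$q$ digits of $n$, then $\mathsf t(n)=\mathsf s_2(n)\bmod 2$. The purpose of this paper is to give a simple proof of \textsc{Spiegelhofer}'s theorem~\cite{S2023} that both letters have frequency $1/2$ in the subsequence $\bigl(\mathsf t(n^3)\bigr)_{n\ge0}$, with a power saving in the error term.

The question goes back to \textsc{Gelfond}~\cite{Gelfond}. Having determined the distribution of $\mathsf s_q(n)$ in residue classes when $n$ runs through an arithmetic progression, he asked for analogous results
\begin{enumerate}
\item for several bases at once,
\item along the primes,
\item along the values of a polynomial.
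\end{enumerate}
Answers to the first question are due to \textsc{B\'esineau}~\cite{Besineau} and \textsc{Kim}~\cite{Kim}. \textsc{Mauduit} and \textsc{Rivat} answered the second~\cite{MR2010}, and the third in the case of the squares~\cite{MR2009}. For polynomials of arbitrary degree, there are lower bounds for the number of values whose digit sum lies in a given class~\cite{DT,Stoll}. Equidistribution is known when the base is large in terms of the degree. This was shown by \textsc{Drmota}, Mauduit, and Rivat~\cite{DMR2011} for prime bases, and recently by Drmota, \textsc{M\"ullner}, and Rivat~\cite{DMR2026} without that restriction. These results do not cover base $2$.

As far as we know, the proof in~\cite{S2023} is the only one available for $\mathsf t(n^3)$. It detects a block of digits by Vaaler polynomials and separates the resulting geometric sum from the digital part. It then removes windows of digits with specially constructed odd multipliers, estimates a four-dimensional discrepancy, and applies \textsc{Konieczny}'s bound~\cite{Konieczny} for the Gowers norms of $\mathsf t$. Fifteen error terms have to be controlled along the way.

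We keep the plan of reducing first to a linear problem and then to a uniformity norm, but carry out both reductions differently. No trigonometric detection of digits, uncoupling, odd multipliers, or discrepancy estimates are needed. The uniformity bound is proved here as well.

\section{The main result}

We prove the main theorem of~\cite{S2023} in its original strength.

\begin{theorem}[Spiegelhofer]\label{thm_main}
For suitable absolute constants $c>0$ and $C$, every real $N\ge1$ satisfies
\[
\Bigl\lvert\#\bigl\{0\le n<N:\mathsf t(n^3)=0\bigr\}-\frac N2\Bigr\rvert\le CN^{1-c}.
\]
\end{theorem}

Put $f(n)\eqdef(-1)^{\mathsf t(n)}$. All sizes will be measured by one parameter $Q\ge2$, a power of two. Throughout the paper,
\begin{equation}\label{eqn_parameters}
P\eqdef Q^{130},\qquad X\eqdef Q^{70},\qquad Q^5\le Y\le 2^{135}Q^5,
\end{equation}
where $Y$ is an integer, and $I\subseteq\{0,\ldots,P-1\}$ is a set of $X$ consecutive integers. Define
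\[
S\eqdef\frac1{XY}\sum_{x\in I}\,\sum_{0\le y<Y}f\bigl((x+Py)^3\bigr).
\]

\begin{proposition}\label{prp_sufficient}
There is an absolute constant $\delta\in(0,1]$ such that $S\ll Q^{-\delta}$, uniformly in $Y$ and $I$.
\end{proposition}

This implies the theorem. Indeed, for $N\ge2^{135}$ choose $Q$ with $Q^{135}\le N<(2Q)^{135}$, and let $Y=\lfloor N/P\rfloor$. Splitting $\{0,\ldots,P-1\}$ into $P/X$ intervals $I$, we obtain
\[
\sum_{0\le n<N}f(n^3)\ll NQ^{-\delta}+P\ll N^{1-\delta/135},
\]
and the indicator function of $\mathsf t(n^3)=0$ is $(1+f(n^3))/2$.

\subsection{Notation}

We write $\mathbb N=\{0,1,\ldots\}$, $[M]=\{0,\ldots,M-1\}$, and $\e(z)=\exp(2\pi iz)$. The fractional part of $z$ is $\{z\}$, and its distance to the nearest integer is $\lVert z\rVert$. The symbol $\E$ denotes the average over a finite set, and $\Sigma u$ is the sum of the coordinates of a vector $u$. Implied constants are absolute unless a subscript indicates otherwise.

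If $M$ is a power of two, then
\begin{equation}\label{eqn_split}
f(n)=f(n\bmod M)\,f\bigl(\lfloor n/M\rfloor\bigr)\qquad(n\in\mathbb N).
\end{equation}
We let $f_M:\mathbb Z\to\{-1,0,1\}$ be equal to $f$ on $[M]$ and \emph{zero elsewhere}.

\subsection{Description of the proof}

\subsubsection{The three steps}

\begin{itemize}
\item[I.] \emph{Linearization} (Section~\ref{sec_linear}). For $n=x+Py$, the residue $n^3\bmod P^2$ is linear in $y$. We divide the other digits of $n^3$ into a high part and a short middle part. The high part is almost invariant under $n\mapsto n+1$. The middle part is almost invariant under $n\mapsto n+m$, for an integer $m$ depending only on $I$. Cauchy--Schwarz removes both parts, and leaves four copies of $f$ along arithmetic progressions in $y$.

\item[II.] \emph{Isolation} (Section~\ref{sec_isolate}). These four progressions have $k+1$ digits in base $Q$ altogether, where $k=519$. We replace $y$ by $y+h_1+\cdots+h_k$ and fix the carries in the resulting additions, so that each digit contributes one factor. Conditioning on one digit associated with $h_p$ makes factor number $p$ independent of $h_p$. Cauchy--Schwarz then leaves only factor number $0$, whose uniformity norm is small.

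\item[III.] \emph{Averaging} (Section~\ref{sec_average}). Step II needs the distinguished digit to be roughly independent of each of the others, taken one at a time. On average over $x$, this follows from an estimate for a quadratic exponential sum.
\end{itemize}

\subsubsection{Sources of the ideas}

Removing the high digits by a short shift is the method of Mauduit and Rivat~\cite{MR2009,MR2010}. The decomposition $n=x+Py$ comes from~\cite{S2023}, where it is credited to a suggestion of Drmota. That paper also identifies the middle digits as the obstacle, uses Dirichlet approximation in dealing with them, and arrives at four slopes. Trading many windows of digits for a Gowers norm of high order is Spiegelhofer's idea from~\cite{S2020}.

The way we condition in Step~II is borrowed from multiparty communication complexity~\cite{BNS}, where specifying the carries of an addition is also a known device (see for example~\cite{LS}). The simplification comes from the almost period $m$ in Step~I, and from the exact treatment of carries in Step~II, after which pairwise independence suffices.

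\section{Lemmas}\label{sec_lemmas}

We need three lemmas. All are known in substance, and we include the proofs.

Let $U$ be a finite nonempty set and $k\ge1$. For $u^0,u^1\in U^k$ and $\omega\in\{0,1\}^k$, put $u^\omega\eqdef(u_1^{\omega_1},\ldots,u_k^{\omega_k})$. For a family of functions $g_\omega:U^k\to\mathbb R$, define
\[
\langle g_\omega\rangle\eqdef\E_{u^0,u^1\in U^k}\prod_{\omega\in\{0,1\}^k}g_\omega(u^\omega).
\]
If all $g_\omega$ equal $g$, this is an average of squares, and its $2^k$-th root is the \emph{box norm} $\lVert g\rVert_\square$. The following inequalities are standard; see~\cite{BNS,Gowers} and~\cite[Appendix~B]{GT}.

\begin{lemma}[Box inequalities]\label{lem_box}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] We have $\lvert\langle g_\omega\rangle\rvert\le\prod_\omega\lVert g_\omega\rVert_\square$.
\item[\textup{(b)}] Let $g:U^k\to\mathbb R$. For $1\le j\le k$, let $\chi_j:U^k\to[-1,1]$ be independent of the coordinate $u_j$. Then
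\[
\Bigl\lvert\E_{u\in U^k}g(u)\chi_1(u)\cdots\chi_k(u)\Bigr\rvert\le\lVert g\rVert_\square.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$. The variable $u_j^0$ occurs only in the factors with $\omega_j=0$, and $u_j^1$ only in those with $\omega_j=1$. Average over these two variables first, and apply Cauchy--Schwarz to the remaining average. This bounds $\lvert\langle g_\omega\rangle\rvert$ by the geometric mean of two expressions of the same kind, obtained by setting $\omega_j=0$, respectively $\omega_j=1$, in the index of every $g_\omega$. Doing so for $j=1,\ldots,k$ proves~(a).

For (b), apply (a) with $g_\omega=g$ if $\omega=0$, with $g_\omega=\chi_j$ if $\omega$ is the $j$-th unit vector, and with $g_\omega=1$ otherwise.
\end{proof}

The next lemma is a form of Konieczny's theorem~\cite{Konieczny}. The recursion is his, and the pair of cancelling terms appears in his treatment of the Rudin--Shapiro sequence. Lemma~\ref{lem_box}(a) takes the place of his Markov chain argument.

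\begin{lemma}[Uniformity]\label{lem_uniform}
For each $k\ge1$ there is an $\eta\in(0,1]$ with the following property. If $M$ is a power of two and $a\in\mathbb Z$, then the function $u\mapsto f_M(a+\Sigma u)$ on $[M]^k$ has box norm $\ll_kM^{-\eta}$.
\end{lemma}

\begin{proof}
For a family of integers $(a_\omega)$, set
\[
G_M\bigl((a_\omega)\bigr)\eqdef\E_{u^0,u^1\in[M]^k}\prod_\omega f_M(a_\omega+\Sigma u^\omega),
\]
and let $\gamma(M)\le1$ be the supremum of $G_M$ over the constant families. Our task is to bound $\gamma(M)^{1/2^k}$. By Lemma~\ref{lem_box}(a), we have $\lvert G_M\rvert\le\gamma(M)$ for \emph{all} families.

Let $D\eqdef2^{k+2}$. For all $n,z\in\mathbb Z$ we have $f_{DM}(n+Dz)=f(n\bmod D)f_M(\lfloor n/D\rfloor+z)$. Splitting each variable into its residue and its quotient modulo $D$, we get for the constant family $(a)$
\[
G_{DM}\bigl((a)\bigr)=\E_{v^0,v^1\in[D]^k}G_M\bigl((\lfloor n_\omega/D\rfloor)\bigr)\prod_\omega f(n_\omega\bmod D),
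\qquad n_\omega\eqdef a+\Sigma v^\omega.
\]
Two of these $D^{2k}$ terms cancel. Choose $t\in[2^{k+1}]$ with $2^{k+1}\mid a+t$, and for $\varepsilon\in\{0,1\}$ take
\[
v^0=(t+\varepsilon,0,\ldots,0),\qquad v^1=v^0+(1,2,4,\ldots,2^{k-1}).
\]
Then $n_\omega$ runs through the $2^k$ consecutive integers starting at $a+t+\varepsilon$. In both cases, all quotients $\lfloor n_\omega/D\rfloor$ equal $\lfloor(a+t)/D\rfloor$. With $z=(a+t)\bmod D\in\{0,2^{k+1}\}$, the two products differ by the factor $f(z)f(z+2^k)=-1$. Hence
\[
\gamma(DM)\le(1-2D^{-2k})\,\gamma(M),
\]
and iteration proves the lemma.
\end{proof}

\begin{lemma}[Weyl's bound for quadratic sums]\label{lem_weyl}
Let $\rho$ be a rational number with reduced denominator $q$, and let $\sigma\in\mathbb R$. Then
\[
\Bigl\lvert\E_{x\in I}\e(\rho x^2+\sigma x)\Bigr\rvert^2\ll\Bigl(\frac1q+\frac q{X^2}\Bigr)\log2q.
\]
\end{lemma}

\begin{proof}
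Expanding the square and summing geometric series, we bound the left hand side by $X^{-2}\sum_{\lvert d\rvert<X}\min(X,\lVert2\rho d\rVert^{-1})$. On $q$ consecutive integers $d$, the number $2\rho d$ meets each multiple of $1/q$ modulo $1$ at most twice. The sum is therefore $\ll(X/q+1)(X+q\log2q)$. Finally, $2/X\le1/q+q/X^2$.
\end{proof}

\section{Passing to a linear problem}\label{sec_linear}

For $\alpha\in\mathbb N^4$, define
\[
T(\alpha)\eqdef\max_{\beta\in\mathbb N^4}\Bigl\lvert\E_{y\in[Y]}\prod_{i=1}^4f\bigl((\alpha_iy+\beta_i)\bmod P\bigr)\Bigr\rvert.
\]

\begin{proposition}\label{prp_linear}
There are distinct integers $t_1,\ldots,t_4\in[Q^{51}]$ such that
\[
S^4\ll Q^{-1}+\E_{x\in I}T\bigl(\alpha(x)\bigr),
\qquad\text{where}\quad\alpha(x)\eqdef\bigl(3(x+t_i)^2\bigr)_{1\le i\le4}.
\]
\end{proposition}

\begin{proof}
Let $L\eqdef Q^{12}$. By~\eqref{eqn_split} we have $f(n^3)=\Fhi(n)\Fmid(n)\Flo(n)$, where
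\[
\Fhi(n)\eqdef f\Bigl(\Bigl\lfloor\frac{n^3}{LP^2}\Bigr\rfloor\Bigr),\qquad
\Fmid(n)\eqdef f\Bigl(\Bigl\lfloor\frac{n^3}{P^2}\Bigr\rfloor\bmod L\Bigr),\qquad
\Flo(n)\eqdef f(n^3\bmod P^2).
\]

\emph{Choosing the shift.} Put $x_0\eqdef\min I$ and $\xi\eqdef x_0/P\in[0,1)$. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\le m'\le Q^{38}$ with
\[
\lVert m'\xi\rVert\le Q^{-19}\quad\text{and}\quad\lVert m'\xi^2\rVert\le Q^{-19}.
\]
Set $m\eqdef Lm'$, so that $Q^{12}\le m\le Q^{50}$. The integers $r+sm$ with $r,s\in[Q]$ are distinct and lie in $[Q^{51}]$.

Fix $y\in[Y]$, and let $J$ be the real interval $[x_0+Py,\,x_0+Py+2X]$. For $z\in J$ we have $z/P=y+\xi+O(Q^{-60})$, and thus $(z/P)^2=(y+\xi)^2+O(Q^{-55})\ll Q^{10}$. Since $LYQ^{-19}\ll Q^{-2}$, it follows that
\begin{equation}\label{eqn_derivative}
3m(z/P)^2=3L\bigl(m'y^2+2ym'\xi+m'\xi^2\bigr)+O(Q^{-5})=\lambda L+O(Q^{-2}),
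\end{equation}
with an integer $\lambda$ that does not depend on $z$.

\emph{Almost invariance.} If $\psi$ is convex and $\lvert\psi'\rvert\le\varepsilon$ on an interval of length $Z$, then $\lfloor\psi\rfloor$ changes its value at most $\varepsilon Z+2$ times there, because $\psi$ has at most two monotone pieces. Applied to $\psi(z)=z^3/(LP^2)$, whose derivative on $J$ is $O(Q^{-2})$, this gives
\begin{equation}\label{eqn_hi}
\#\bigl\{n\in\mathbb N:\ n,n+1\in J,\ \Fhi(n+1)\ne\Fhi(n)\bigr\}\ll XQ^{-2}.
\end{equation}
Next, for $n_0\in[m]$ consider $\psi(s)=(n_0+sm)^3/P^2-\lambda Ls$ on the interval of length $2X/m$ where $n_0+sm\in J$. This function is convex, and $\psi'\ll Q^{-2}$ by~\eqref{eqn_derivative}. For integers $s$ we have $\Fmid(n_0+sm)=f(\lfloor\psi(s)\rfloor\bmod L)$. Summing over $n_0$ yields
\begin{equation}\label{eqn_mid}
\#\bigl\{n\in\mathbb N:\ n,n+m\in J,\ \Fmid(n+m)\ne\Fmid(n)\bigr\}\ll XQ^{-2}+m\ll XQ^{-2}.
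\end{equation}
Let $r,s\in[Q]$. Using~\eqref{eqn_hi} $r$ times and~\eqref{eqn_mid} $s$ times, we see that
\[
\Fhi(n+r+sm)=\Fhi(n+sm)\quad\text{and}\quad\Fmid(n+r+sm)=\Fmid(n+r)
\]
for all but $O(X/Q)$ of the integers $n\in I+Py$.

\emph{Removing two factors.} Let $\E_n$ denote the average over $n=x+Py$ with $x\in I$ and $y\in[Y]$. Shifting $x$ by $r+sm$ changes $S$ by $O(Q^{51}/X)$. Consequently,
\begin{equation}\label{eqn_shifted}
S=\E_n\,\E_{r,s\in[Q]}\Fhi(n+sm)\,\Fmid(n+r)\,\Flo(n+r+sm)+O(Q^{-1}).
\end{equation}
For fixed $n$, the first factor is independent of $r$ and the second is independent of $s$. Lemma~\ref{lem_box}(b) with $k=2$, followed by H\"older's inequality in $n$, gives
\[
S^4\ll Q^{-4}+\E_{r,r',s,s'\in[Q]}\,\E_n\prod_{i=1}^4\Flo(n+t_i),
\]
where $(t_1,\ldots,t_4)=(r+sm,\,r'+sm,\,r+s'm,\,r'+s'm)$. The terms with $r=r'$ or $s=s'$ contribute at most $2/Q$. In all other terms the $t_i$ are distinct, and we keep the largest such term. Finally, $(z+Py)^3\equiv z^3+3z^2Py\pmod{P^2}$ for $z\in\mathbb N$, so that
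\[
\Flo(z+Py)=f(z^3\bmod P)\,f\bigl((3z^2y+\lfloor z^3/P\rfloor)\bmod P\bigr).
\]
Taking $z=x+t_i$, we see that for each $x$ the average over $y$ is at most $T(\alpha(x))$ in absolute value.
\end{proof}

\section{Isolating one digit}\label{sec_isolate}

From now on, $k\eqdef519$ and $H\eqdef Q^4$, and $\eta$ is the constant of Lemma~\ref{lem_uniform} for this $k$. Given $\alpha\in\mathbb N^4$, list the $520$ numbers
\[
\alpha_i/Q^j\qquad(1\le i\le4,\quad1\le j\le130)
\]
as $\theta_0,\ldots,\theta_k$, using a fixed order of the pairs $(i,j)$ in which $\theta_0=\alpha_1/Q^{60}$. Define
\[
\Delta(\alpha)\eqdef\sum_{p=1}^k\ \sum_{0<\lvert a\rvert<Q/2}\ \sum_{\lvert b\rvert<Q/2}\Bigl\lvert\E_{h\in[H]}\e\bigl(h(a\theta_0+b\theta_p)\bigr)\Bigr\rvert,
\]
where $a$ and $b$ run through integers.

\begin{proposition}\label{prp_isolate}
For all $\alpha\in\mathbb N^4$ we have $T(\alpha)\ll Q^{-\eta/k}\bigl(1+\Delta(\alpha)\bigr)$.
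\end{proposition}

\begin{proof}
Replacing $y$ by $y+h_1+\cdots+h_k$, where $h_1,\ldots,h_k\in[H]$, changes the average in the definition of $T(\alpha)$ by $O(H/Y)=O(Q^{-1})$. After absorbing $\alpha_iy$ into $\beta_i$, it is therefore enough to prove the stated bound, uniformly in $\beta\in\mathbb N^4$, for
\[
W\eqdef\E_{h_1,\ldots,h_k\in[H]}\prod_{i=1}^4f\bigl((\beta_i+\alpha_ih_1+\cdots+\alpha_ih_k)\bmod P\bigr).
\]

\emph{Fixing the carries.} Number the columns of the base-$Q$ expansion by $j=1,2,\ldots$, so that the digit of $z$ in column $j$ is $\lfloor Q\{z/Q^j\}\rfloor$. Let $z_0,\ldots,z_k\in\mathbb N$, and let $\sigma_j$ be the sum of their digits in column $j$. With $c_0\eqdef0$, we have
\begin{equation}\label{eqn_carries}
f\bigl((z_0+\cdots+z_k)\bmod P\bigr)=\sum_{c_1,\ldots,c_{130}\in[k+1]}\ \prod_{j=1}^{130}f_Q(\sigma_j+c_{j-1}-Qc_j).
\end{equation}
Indeed, $f_Q$ vanishes outside $[Q]$, so a term is nonzero only if $c_j=\lfloor(\sigma_j+c_{j-1})/Q\rfloor$ for all $j$. These are the true carries of the addition, and they are at most $k$ by induction. For this term the arguments of $f_Q$ are the digits of the sum, and~\eqref{eqn_split} gives the identity.

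Put $d_p(h)\eqdef\lfloor Q\{h\theta_p\}\rfloor$. Applying~\eqref{eqn_carries} to each of the four factors, we write $W$ as a sum of $O(1)$ expressions of the form
\begin{equation}\label{eqn_factored}
W'=\E_{h_1,\ldots,h_k\in[H]}\prod_{p=0}^kf_Q\bigl(w_p+d_p(h_1)+\cdots+d_p(h_k)\bigr),
\end{equation}
with integers $w_p$ that do not depend on $h_1,\ldots,h_k$.

\emph{Conditioning.} For $1\le p\le k$ and $u,v\in[Q]$, let
\[
n_p(u,v)\eqdef\#\bigl\{h\in[H]:d_0(h)=u,\ d_p(h)=v\bigr\},\qquad
R_p\eqdef\sum_{v\in[Q]}\max_{u\in[Q]}n_p(u,v).
\]
Number the elements of each set counted by $n_p(u,v)$ consecutively from $1$, and group together those with the same $v$ and the same number. This partitions $[H]$ into $R_p$ classes, on each of which \emph{$d_p$ is constant and $d_0$ is injective}. We use this partition for the variable $h_p$.

Consider a product $\mathcal C_1\times\cdots\times\mathcal C_k$ of such classes, with $u_p\eqdef d_0(h_p)$ as coordinates. The factor with index $0$ in~\eqref{eqn_factored} becomes $f_Q(w_0+\Sigma u)$. The factor with index $p\ge1$ does not depend on $u_p$. Extend it to a function $\chi_p$ on $[Q]^k$, still independent of $u_p$, by giving it the value $0$ whenever $u_{p'}\notin d_0(\mathcal C_{p'})$ for some $p'\ne p$. Since $k\ge2$, the product $\chi_1\cdots\chi_k$ vanishes outside $d_0(\mathcal C_1)\times\cdots\times d_0(\mathcal C_k)$. Thus the sum over $\mathcal C_1\times\cdots\times\mathcal C_k$ of the product in~\eqref{eqn_factored} equals
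\[
\sum_{u\in[Q]^k}f_Q(w_0+\Sigma u)\,\chi_1(u)\cdots\chi_k(u),
\]
which is $\ll Q^{k-\eta}$ by Lemmas~\ref{lem_box}(b) and~\ref{lem_uniform}. Adding up over all products of classes, we obtain
\begin{equation}\label{eqn_classes}
W'\ll Q^{-\eta}\prod_{p=1}^k\frac{QR_p}H.
\end{equation}

\emph{Counting the classes.} We use the Fej\'er kernel
\[
K(z)\eqdef\Bigl\lvert\E_{n\in[Q/2]}\e(nz)\Bigr\rvert^2=\sum_{\lvert a\rvert<Q/2}\kappa_a\e(az),\qquad0\le\kappa_a\le\kappa_0=\frac2Q.
\]
It satisfies $K(z)\ge4/\pi^2$ for $\lVert z\rVert\le1/Q$, and $\sum_{v\in[Q]}K(z-v/Q)=2$ for all $z$. Separating the constant term of the first kernel from the others, we find
\[
\frac{n_p(u,v)}H\ll\E_{h\in[H]}K\Bigl(h\theta_0-\frac uQ\Bigr)K\Bigl(h\theta_p-\frac vQ\Bigr)
\le\frac2Q\E_{h\in[H]}K\Bigl(h\theta_p-\frac vQ\Bigr)+\frac{4\Delta(\alpha)}{Q^2}.
\]
The right hand side is independent of $u$. Summing over $v$ gives $QR_p/H\ll1+\Delta(\alpha)$. By~\eqref{eqn_classes}, we conclude that $W\ll Q^{-\eta}(1+\Delta(\alpha))^k$. As $\lvert W\rvert\le1$, we have $\lvert W\rvert\le\lvert W\rvert^{1/k}$, and the proposition follows.
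\end{proof}

\section{Averaging over the slopes}\label{sec_average}

\begin{proposition}\label{prp_average}
Let $t_1,\ldots,t_4\in[Q^{51}]$ be distinct, and let $\alpha(x)=\bigl(3(x+t_i)^2\bigr)_{1\le i\le4}$. Then
\[
\E_{x\in I}\Delta\bigl(\alpha(x)\bigr)\ll1.
\]
\end{proposition}

\begin{proof}
The sum $\Delta(\alpha(x))$ consists of $O(Q^2)$ terms $\lvert\E_{h\in[H]}\e(h\varphi(x))\rvert$, where
\[
\varphi(x)=\frac{3a(x+t_1)^2}{Q^{60}}+\frac{3b(x+t_i)^2}{Q^j},\qquad
0<\lvert a\rvert<\frac Q2,\quad\lvert b\rvert<\frac Q2,\quad(i,j)\ne(1,60).
\]
We show that each term has mean $O(Q^{-2})$. By Cauchy--Schwarz,
\[
\Bigl(\E_{x\in I}\Bigl\lvert\E_{h\in[H]}\e\bigl(h\varphi(x)\bigr)\Bigr\rvert\Bigr)^2
\le\frac1H+\max_{0<\lvert h\rvert<H}\Bigl\lvert\E_{x\in I}\e\bigl(h\varphi(x)\bigr)\Bigr\rvert.
\]
Since $H=Q^4$, it remains to prove that
\begin{equation}\label{eqn_goal}
\E_{x\in I}\e\bigl(h\varphi(x)\bigr)\ll Q^{-4}\qquad\text{for integers }0<\lvert h\rvert<Q^4.
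\end{equation}

Suppose first that $j=60$ and $b=-a$. Then $i\ne1$, and $h\varphi$ is linear with slope $6ha(t_1-t_i)/Q^{60}$. The numerator is a nonzero integer of absolute value less than $3Q^{56}<Q^{60}$. So the slope has distance at least $Q^{-60}$ from $\mathbb Z$, and the average in~\eqref{eqn_goal} is $\ll Q^{60}/X=Q^{-10}$.

In all other cases, consider the coefficient $3h\rho$ of $x^2$ in $h\varphi(x)$, where $\rho\eqdef a/Q^{60}+b/Q^j$. We claim that
\[
Q^{59}\rho=a/Q+bQ^{59-j}
\]
is not an integer. If $j<60$, the second summand is an integer and the first is not. If $j\ge60$, the sum has absolute value less than $1$. It is nonzero because $a+b\ne0$ when $j=60$, and $\lvert b\rvert Q^{59-j}<1/Q\le\lvert a\rvert/Q$ when $j>60$.

Hence the reduced denominator of $\rho$ is a power of two between $Q^{59}$ and $P$, and that of $3h\rho$ lies between $Q^{55}$ and $P$. By Lemma~\ref{lem_weyl} and~\eqref{eqn_parameters}, the squared modulus of the average in~\eqref{eqn_goal} is $\ll(Q^{-55}+Q^{-10})\log Q\ll Q^{-8}$.
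\end{proof}

\section{Completing the proof}

Propositions~\ref{prp_linear},~\ref{prp_isolate}, and~\ref{prp_average} give
\[
S^4\ll Q^{-1}+Q^{-\eta/k}\Bigl(1+\E_{x\in I}\Delta\bigl(\alpha(x)\bigr)\Bigr)\ll Q^{-\eta/k}.
\]
This proves Proposition~\ref{prp_sufficient} with $\delta=\eta/(4k)$, and with it Theorem~\ref{thm_main}.\qed

\section*{Final remarks}

\begin{enumerate}
\item The same proof gives $\sum_{0\le n<N}f(n^3)\e(n\vartheta)\ll N^{1-c}$ uniformly in $\vartheta\in\mathbb R$, which contains~\cite[Proposition~2.2]{S2023}. In~\eqref{eqn_shifted}, the twist appears as $\e((n+sm)\vartheta)\e(r\vartheta)$. After splitting into real and imaginary parts, these two factors are removed together with $\Fhi$ and $\Fmid$.

\item As in~\cite{S2023}, the exponent is effective but very small. The proof of Lemma~\ref{lem_uniform} permits $\eta=2^{-k}D^{-2k}/\log D$, and so $c=2^{-600000}$ is admissible. The parameters were chosen for ease of checking.

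\item The degree matters in Step~I. For cubes, a unit shift rarely affects the digits much above $P^2$, so the middle part is short enough to have a small almost period. For fourth powers it would extend from $P^2$ to about $P^3$. We make no claim about higher degrees.
\end{enumerate}

\end{document}
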